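\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bE}{\overline{\mathcal E}}
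\newcommand{\bF}{\overline{\mathcal F}}
\newcommand{\van}{\mathrm{van}}

\title[Koszul resolutions and the Mukai homomorphism]
{Koszul Resolutions and the Mukai Homomorphism\\
of a Debarre--Voisin Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A trivector in ten variables defines a hyperplane section \(X\) of
\(\Gr(3,10)\) and a Debarre--Voisin fourfold \(M\). When both are smooth,
\(M\) carries a family of objects of the Kuznetsov component of \(X\), with
Mukai vector \(v\). Akazawa proved, with the help of a computer, that
\(v^2=2\) and that the Mukai homomorphism \(v^\perp\to H^2(M,\Z)\) is an
integral Hodge isometry. We give a short proof in which the calculation is
done by hand, starting from the Koszul resolution of the incidence variety.
The proof also shows that the preimage of the Pl\"ucker polarization is the
projection of a single sheaf, a twist of the quotient bundle on
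\(\Gr(3,6)\subset X\).
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The setting and the main result}

Fix a complex vector space \(V\) of dimension ten. A nonzero trivector
\(\sigma\in\bigwedge^3V^\vee\) cuts out two varieties,
\[
 X=\{W\in\Gr(3,V)\mid\sigma|_W=0\},\qquad
 M=\{U\in\Gr(6,V)\mid\sigma|_U=0\},
\]
which will always be assumed smooth. By Debarre--Voisin~\cite{DV10}, \(M\) is
a hyperk\"ahler fourfold of \(\mathrm{K3}^{[2]}\)-type. We write \(h\) for its
Pl\"ucker class and \(q_M\) for its Beauville--Bogomolov form.

The \emph{Kuznetsov component} \(\Ku(X)\) is the right orthogonal in
\(\Db(X)\) of an exceptional collection \(A_1,\ldots,A_{108}\), recalled in
Section~\ref{subsec:collection}. It comes with a projection functor
\(\delta\colon\Db(X)\to\Ku(X)\), left adjoint to the inclusion, and with a
\emph{Mukai lattice}
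\[
 L=\{x\in K^0_{\mathrm{top}}(X)\mid\chi_X(A_i,x)=0\text{ for all }i\},
 \qquad (x,y)=-\chi_X(x,y),
\]
which carries a Hodge structure of weight two.

A point \(U\in M\) gives an embedding
\(i_U\colon Z=\Gr(3,U)\hookrightarrow X\). With \(\cU\) the tautological
subbundle of rank three, consider the two classes
\begin{equation}\label{eq:uv}
 v=\bigl[\delta\bigl(i_{U*}\cO_Z(3)\bigr)\bigr],\qquad
 u=\bigl[\delta\bigl(i_{U*}(U/\cU)(4)\bigr)\bigr]
\end{equation}
in \(L\). As \(U\) varies, the subvarieties \(Z\) form the incidence variety
\(\cZ=\{(W,U)\mid W\subset U\}\subset X\times M\). Let \(p\) and \(q\) be the
projections of \(X\times M\) onto its factors, and let \(\delta_M\) be the
version of \(\delta\) relative to \(M\). Following Akazawa~\cite{Aka26}, put
\[
 \cF=\cO_{\cZ}\otimes p^*\cO_X(3),\qquad \cE=\delta_M(\cF).
\]
The fibers of \(\cE\) have class \(v\), and the \emph{Mukai homomorphism} of
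this family is
\[
 \Theta_{\cE}\colon L\longrightarrow H^2(M,\Z),\qquad
 x\longmapsto c_1\bigl(q_!([\cE]^\vee\otimes p^*x)\bigr).
\]

We give a new proof of \cite[Theorem~1.1]{Aka26}, in the following form.

\begin{thm}\label{thm:main}
Whenever \(X\) and \(M\) are smooth, we have \(v^2=2\), and
\[
 \Theta_{\cE}|_{v^\perp}\colon v^\perp\longrightarrow(H^2(M,\Z),q_M)
\]
is an integral Hodge isometry. The class \(u\) of \eqref{eq:uv} is a primitive
element of \(v^\perp\), and it satisfies
\[
 u^2=22,\qquad\operatorname{div}_{v^\perp}(u)=2,\qquad\Theta_{\cE}(u)=h.
\]
\end{thm}

Since \(h\) has only one preimage in \(v^\perp\), the class \(u\) does not
depend on \(U\) and equals the class \(u_{\mathrm{DV}}\) of~\cite{Aka26}. Its
description in~\eqref{eq:uv} appears to be new.

\subsection{Mukai homomorphisms and earlier work}

For moduli spaces of sheaves on a K3 surface, the identification of the second
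cohomology with the orthogonal complement of the Mukai vector grew out of
Mukai's work~\cite{Muk84} and is due to O'Grady and
Yoshioka~\cite{OG97,Yos01}. It also holds for moduli spaces of stable objects
in the Kuznetsov component of a cubic fourfold~\cite[Theorem~29.2]{BLMNPS21}.
The closest model for Theorem~\ref{thm:main} is Addington's treatment of the
variety of lines on a cubic~\cite{Add16}, which uses the incidence
correspondence and no stability condition.

In the Debarre--Voisin setting, Benedetti--Song~\cite{BS21} showed that the
incidence correspondence is an isometry, up to sign, from the vanishing
cohomology of \(X\) to \(h^\perp\). We take this as an input, as does
Akazawa. It accounts for a part of \(L\) of rank \(22\), and the problem is to
understand the complement of rank two. The only earlier solution we know is
that of~\cite{Aka26}. There, Macaulay2 is used to compute the
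\(108\times108\) Euler matrix of the \(A_i\) and to project three objects to
\(\Ku(X)\). The class \(u_{\mathrm{DV}}\) then arises from a B\'ezout identity
as a combination \(-22566u_0+19u_4\) of auxiliary classes, and its square is
read off from their Gram matrix.

Three observations replace this computation.
\begin{enumerate}
\item Once the pushforward of a class to \(\Gr(3,V)\) is written in Fonarev's
Lefschetz basis, its projection to \(L\) is given by a geometric series. No
Euler matrix has to be computed or inverted.
\item The Koszul resolution of \(\cZ\) is already written in this basis, apart
from four terms. Removing them gives a formula for the class of \(\cE\), from
which a small table of \(3\times3\) minors yields \(v^2=2\), \((u,v)=0\) and
\(\Theta_{\cE}(u)=h\).
\item The square of \(u\) need not be computed, because the integrality of
\(\Theta_{\cE}\) forces \(u^2=22\).
\end{enumerate}

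The first point is a \(K\)-theoretic use of Kuznetsov's description of
\(\Ku(X)\) by pushforward to the ambient variety~\cite[Section~3]{Kuz19}. The
relations that remove the four terms are classes of Fonarev's staircase
complexes~\cite[Section~5]{Fon13}; we verify them directly. From~\cite{Aka26}
we keep the arguments for the unimodularity of \(L\), for the vanishing part,
and for the final comparison of discriminants. They are proved in full below,
and no result of that paper is assumed.

\subsection{Outline}

Section~\ref{sec:prelim} states the results we quote and describes the lattice
\(L\). Section~\ref{sec:family} expresses \(\Theta_{\cE}\) as an Euler pairing,
and Section~\ref{sec:vanishing} evaluates it on the vanishing cohomology. The
formula for \(\cE\) is obtained in Section~\ref{sec:koszul} and applied to
\(v\) and \(u\) in Section~\ref{sec:numbers}. Section~\ref{sec:proof} completes
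the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and the incidence isometry}

Write \(G=\Gr(3,V)\) and \(j\colon X\hookrightarrow G\), and fix the point
\(U\in M\) used in~\eqref{eq:uv}. The varieties \(X\) and \(Z\) have dimensions
\(20\) and \(9\), and canonical bundles \(\cO_X(-9)\) and \(\cO_Z(-6)\). The
restrictions of \(p,q\) to \(\cZ\) are \(p_{\cZ},q_{\cZ}\).

We abbreviate \(K^0_{\mathrm{top}}\) to \(K\). Pullback, pushforward and the
Euler pairing on \(K\) extend the operations on algebraic classes, and they
obey the projection formula and Riemann--Roch; see~\cite[Section~2.1]{AT14}.
For a lattice \(J\), the dual lattice is \(J^\vee\subset J_\Q\), the
\emph{discriminant} is the order of \(J^\vee/J\), and
\(\operatorname{div}_J(a)\) is the positive generator of \((a,J)\).

Let \(H^{20}(X,\Q)_{\van}\) be the kernel of \(j_*\) on \(H^{20}(X,\Q)\).

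\begin{thm}[{\cite{DV10}, \cite[Section~2.2 and Theorem~4.6]{BS21}}]
\label{thm:BS}
The lattice \(H^2(M,\Z)\) has rank \(23\) and discriminant \(2\), and \(h\) has
square \(22\) and divisibility \(2\). The map
\[
 q_{\cZ*}p_{\cZ}^*\colon H^{20}(X,\Q)_{\van}(9)\longrightarrow
 h^\perp_\Q\subset H^2(M,\Q)
\]
is an isomorphism of Hodge structures, and
\(q_M(q_{\cZ*}p_{\cZ}^*\gamma)=-\int_X\gamma^2\).
\end{thm}

\subsection{The Lefschetz collection}\label{subsec:collection}

Let \(\Lambda\) be the set of the twelve partitions
\((\lambda_1,\lambda_2,0)\) with \(\lambda_1\le4\) and \(\lambda_2\le2\), and
let \(\Sigma^\lambda\) denote the Schur functor.

\begin{thm}[{\cite[Theorem~4.1]{Fon13}}]\label{thm:Fonarev}
The bundles \(\Sigma^\lambda\cU^\vee(k)\) with \(\lambda\in\Lambda\) and
\(0\le k\le9\), ordered first by \(k\) and then lexicographically, form a full
exceptional collection on \(G\).
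\end{thm}

The bundles with \(k\le8\) restrict to the exceptional collection
\(A_1,\ldots,A_{108}\) on \(X\), and the Serre functor of its right orthogonal
\(\Ku(X)\) is \([2]\) \cite[Corollary~4.4]{Kuz19}. The Euler matrix of the
\(A_i\) is unitriangular, so
\begin{equation}\label{eq:split}
 K(X)=L\oplus\bigoplus_i\Z[A_i].
\end{equation}
The functor \(\delta\) is the composite of the left mutations through
\(A_{108},\ldots,A_1\). These act on classes by
\(y\mapsto y-\chi_X(A_i,y)[A_i]\), and their composite is the projection onto
\(L\) in~\eqref{eq:split}. We call this projection \(\delta\) as well. By the
definition of \(L\),
\begin{equation}\label{eq:adjoint}
 \chi_X(\delta y,x)=\chi_X(y,x)\qquad(y\in K(X),\ x\in L).
\end{equation}

\subsection{The Mukai lattice}

Because the Serre functor is \([2]\), the pairing on \(L\) is symmetric. The
Hodge structure is pulled back along \(x\mapsto\ch(x)\sqrt{\td(X)}\): the
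spaces \(H^{11,9}(X)\), \(\bigoplus_kH^{k,k}(X)\) and \(H^{9,11}(X)\) give the
types \((2,0)\), \((1,1)\) and \((0,2)\). In particular, \(u\) and \(v\) have
type \((1,1)\). We refer to \cite[Section~2]{AT14} and
\cite[Sections~5 and~6]{Per22} for this construction.

\begin{prop}\label{prop:lattice}
The group \(K(X)\) is free, \(K^1_{\mathrm{top}}(X)\) is zero, and \(L\) is
unimodular of rank \(24\).
\end{prop}

\begin{proof}
The Lefschetz hyperplane theorem, Poincar\'e duality and universal
coefficients show that \(H^*(X,\Z)\) is free and lies in even degrees. By
Atiyah--Hirzebruch (see~\cite[Theorem~2.1]{AT14}), it follows that
\(K^1_{\mathrm{top}}(X)=0\) and that \(K(X)\) has a basis whose Chern characters
have as leading terms a homogeneous basis of \(H^*(X,\Z)\). By Riemann--Roch,
two basis elements pair to zero if the degrees of their leading terms add up
to more than \(40\). If the degrees add up to \(40\), the pairing is the
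Poincar\'e pairing of the leading terms, up to a sign depending on the degree.
So \(\chi_X\) has determinant \(\pm1\). It is block triangular with respect
to~\eqref{eq:split}, hence \(L\) is unimodular.

We have \(b_n(X)=b_n(G)\) for \(n<20\) and \(b_n(X)=b_{n+2}(G)\) for \(n>20\),
while \(b_{20}(X)=b_{22}(G)+22\) by Theorem~\ref{thm:BS}. The Grassmannian has
\(120\) Schubert cells, ten of them in codimension ten. Thus \(K(X)\) has rank
\(120-10+22=132\), and \(L\) has rank \(132-108=24\).
\end{proof}

\section{The incidence family and the Mukai homomorphism}\label{sec:family}

By Proposition~\ref{prop:lattice} and the K\"unneth formula~\cite{Ati62}, we
have \(K(X\times M)=K(X)\otimes K(M)\), and likewise with \(G\) in place of
\(X\). The functor \(\delta_M\) is the projection for the base change to \(M\)
of the decomposition of \(\Db(X)\)~\cite{Kuz11}. Explicitly, it is the
composite, for \(i=108,\ldots,1\), of the relative mutations
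\[
 \mathcal G\longmapsto\operatorname{Cone}\bigl(
 p^*A_i\otimes q^*Rq_*(p^*A_i^\vee\otimes\mathcal G)\to\mathcal G\bigr).
\]
Hence \([\cE]=(\delta\otimes1)[\cF]\). Restriction to any fiber of \(q\) is the
map \(1\otimes\rk\). As \(\cF\) is flat over \(M\), this map sends \([\cF]\) to
\([i_{U*}\cO_Z(3)]\) and \([\cE]\) to \(v\). In particular, \(v\) does not
depend on \(U\).

Only ranks and first Chern classes on \(M\) will matter. We therefore work over
the ring
\[
 D=\Z\oplus H^2(M,\Z),
\]
in which the product of any two elements of \(H^2(M,\Z)\) is declared to be
zero. Thus \(h^2=0\) in \(D\). Applying the ring homomorphism
\(\rk+c_1\colon K(M)\to D\) to \([\cF]\) and \([\cE]\) gives classes
\[
 \bF\in K(X)\otimes D,\qquad \bE=\delta\bF\in L\otimes D.
\]
Here and below, maps and pairings are extended \(D\)-linearly.

\begin{lem}\label{lem:theta}
If \(y\in K(X)\) and \(x=\delta y\), then the following equalities hold in
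\(D\):
\[
 (x,v)+\Theta_{\cE}(x)=-\chi_X(y,\bE)=-\chi_X(\bF,x).
\]
\end{lem}

\begin{proof}
Write \([\cE]=\sum_ky_k\otimes\mu_k\) with \(y_k\in L\) and \(\mu_k\in K(M)\).
Then \(v=\sum_k\rk(\mu_k)y_k\), and
\[
 \Theta_{\cE}(x)=\sum_k\chi_X(y_k,x)\,c_1(\mu_k^\vee)
 =\sum_k(y_k,x)\,c_1(\mu_k).
\]
So \((x,v)+\Theta_{\cE}(x)=(x,\bE)=(\bE,x)\). Now apply~\eqref{eq:adjoint} to
the first argument of each of these two pairings.
\end{proof}

The Chern character of \(\cF\) begins with \([\cZ]\in H^{22}(X\times M,\Q)\).
Passing to \(\bF\) keeps only the K\"unneth components of degree at most two
on \(M\). Consequently,
\begin{equation}\label{eq:chF}
 \ch(\bF)=[\cZ]_{20,2}+(\text{terms of degree at least \(22\) on \(X\)}),
\end{equation}
where \([\cZ]_{20,2}\) is the component of \([\cZ]\) in
\(H^{20}(X,\Q)\otimes H^2(M,\Q)\).

\section{The vanishing part of the Mukai lattice}\label{sec:vanishing}

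Let \(T\subset K(X)_\Q\) be the preimage of \(H^{20}(X,\Q)_{\van}\) under the
Chern character. It has dimension \(22\).

\begin{prop}\label{prop:vanishing}
The space \(T\) is a sub-Hodge structure of \(L_\Q\) orthogonal to \(v\) and
\(u\), and \(\Theta_{\cE}\) restricts to a Hodge isometry from \(T\) onto
\(h^\perp_\Q\).
\end{prop}

\begin{proof}
Let \(x\in T\) and \(\gamma=\ch(x)\). If \(\alpha\in H^*(G,\Q)\) has positive
degree, then \(j_*(\gamma\cdot j^*\alpha)=j_*\gamma\cdot\alpha=0\). Since
\(j_*\) is injective above degree \(20\), we get \(\gamma\cdot j^*\alpha=0\).
The classes \(\td(X)\) and \(\ch(A_i)\) come from \(G\). Therefore
\(\gamma\td(X)=\gamma\sqrt{\td(X)}=\gamma\), and Riemann--Roch gives
\[
 \chi_X(A_i,x)=0,\qquad \chi_X(x,x)=\int_X\gamma^2.
\]
Thus \(T\) is a sub-Hodge structure of \(L_\Q\), isomorphic by \(\ch\) to
\(H^{20}(X,\Q)_{\van}(9)\), and \(x^2=-\int_X\gamma^2\).

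The Chern character of a sheaf supported on \(Z\) starts in degree at least
\(22\), so its product with \(\gamma\) is zero. By~\eqref{eq:adjoint}, this
gives \((v,x)=(u,x)=0\). Finally, Lemma~\ref{lem:theta} and~\eqref{eq:chF} give
\[
 \Theta_{\cE}(x)=-\chi_X(\bF,x)=-q_{\cZ*}p_{\cZ}^*\gamma,
\]
and we conclude by Theorem~\ref{thm:BS}.
\end{proof}

\section{The class of the projected family}\label{sec:koszul}

\subsection{Characters and determinants}

Let \(R\) be the ring of symmetric Laurent polynomials in \(t_1,t_2,t_3\) with
coefficients in \(D\). For \(f_1,f_2,f_3\in D[t^{\pm1}]\), the bracket
\[
 [f_1,f_2,f_3]=\frac{\det\bigl(f_i(t_k)\bigr)_{i,k}}
 {\det\bigl(t_k^{3-i}\bigr)_{i,k}}\in R
\]
is trilinear and alternating. The Schur functions
\(s_\lambda=[t^{\lambda_1+2},t^{\lambda_2+1},t^{\lambda_3}]\), for integers
\(\lambda_1\ge\lambda_2\ge\lambda_3\), form a \(D\)-basis of \(R\). For
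\(Y=G,X,Z\), sending \(s_\lambda\) to \([\Sigma^\lambda\cU^\vee]\) defines a
ring homomorphism \(R\to K(Y)\otimes D\), written \(f\mapsto f|_Y\). The
elements
\[
 z=t_1t_2t_3,\qquad e=t_1+t_2+t_3
\]
map to \([\cO(1)]\) and \([\cU^\vee]\).

Let \(B\subset R\) be the \(D\)-span of the \(s_\lambda\) with
\(\lambda\in\Lambda\). Call a triple of integers \(a>b>c\) \emph{good} if
\[
 a-c\le6\quad\text{and}\quad b-c\le3.
\]
By the definition of \(\Lambda\), a good triple has \([t^a,t^b,t^c]\in Bz^c\).

Given three Laurent series in \(t^{-1}\), write their coefficients as the rows
of a matrix, and let \(\Delta_{a,b,c}\) be the minor on the columns
\(t^a,t^b,t^c\). For a vector bundle \(\cV\), put
\(S_{\cV}=\sum_{n\ge0}[\Sym^n\cV]\,t^{-n}\). Then
\begin{equation}\label{eq:JT}
 \Delta_{2,1,0}\bigl(t^{\lambda_1+2}S_{\cV},\,t^{\lambda_2+1}S_{\cV},\,
 t^{\lambda_3}S_{\cV}\bigr)=
 \begin{cases}
 [\Sigma^\lambda\cV]&\text{if }\lambda_3\ge0,\\
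 0&\text{if }\lambda_3<0.
 \end{cases}
\end{equation}
The first case is the Jacobi--Trudi formula~\cite[I.(3.4)]{Mac95}, and in the
second case the last row of the minor is zero.

\begin{lem}\label{lem:relations}
For \(a,b\ge0\), the element \(\rho_{ab}=[t^a,t^b,(t-1)^{10}]\) satisfies
\(\rho_{ab}|_G=0\).
\end{lem}

\begin{proof}
By~\eqref{eq:JT} and trilinearity, \(\rho_{ab}|_G\) is a minor
\(\Delta_{2,1,0}\) whose last row comes from \((t-1)^{10}S_{\cU^\vee}\). The
sequence \(0\to\cU^\perp\to V^\vee\otimes\cO_G\to\cU^\vee\to0\) gives
\[
 (t-1)^{10}S_{\cU^\vee}
 =\sum_{k=0}^7(-1)^k\bigl[\textstyle\bigwedge^k\cU^\perp\bigr]\,t^{10-k}.
\]
There is no term below \(t^3\), so that row is zero.
\end{proof}

\subsection{The Koszul resolution}

Define
\[
 \varphi(t)=(t-1)^4+h(t-1)^3,\qquad
 \kappa=\varphi(t_1)\varphi(t_2)\varphi(t_3)=[t^2\varphi,t\varphi,\varphi],
\]
and
\begin{equation}\label{eq:P}
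 P=\kappa-(10-15h)\rho_{54}+(4-5h)\rho_{64}-(1-h)\rho_{65}
 -(6-7h)z\rho_{54}.
\end{equation}

\begin{lem}\label{lem:P}
We have \(P|_G=(j_*\bF)(1)\), and \(P=\sum_{k=0}^5b_kz^k\) for some
\(b_k\in B\).
\end{lem}

\begin{proof}
Let \(\cQ\) be the tautological quotient bundle on \(M\). It has rank \(4\) and
first Chern class \(h\), so \(\bigwedge^k\cQ^\vee\) has image
\(\binom4k-\binom3{k-1}h\) in \(D\). Hence \(\varphi(t)\) is the image of
\(\sum_k(-1)^k[\bigwedge^k\cQ^\vee]\,t^{4-k}\). Inside \(G\times M\), the
variety \(\cZ\) is the zero scheme of the natural section of
\(\cU^\vee\boxtimes\cQ\), and it has the expected codimension \(12\). By the
splitting principle, the Koszul resolution of \(\cO_{\cZ}\) has class
\((z^{-4}\kappa)|_G\) in \(K(G)\otimes D\). Therefore
\((j_*\bF)(1)=\kappa|_G\), which equals \(P|_G\) by
Lemma~\ref{lem:relations}.

Now expand \(P\) in the brackets \([t^a,t^b,t^c]\) with \(a>b>c\). Every triple
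that occurs has \(0\le c\le5\), so it suffices to show that the bad triples,
meaning those that are not good, cancel. The coefficients of \(\kappa\) are the
maximal minors of
\[
 \begin{array}{c|ccccccc}
 &t^6&t^5&t^4&t^3&t^2&t&1\\ \hline
 t^2\varphi&1&-\varphi_1&\varphi_2&-\varphi_3&\varphi_4&0&0\\
 t\varphi&0&1&-\varphi_1&\varphi_2&-\varphi_3&\varphi_4&0\\
 \varphi&0&0&1&-\varphi_1&\varphi_2&-\varphi_3&\varphi_4
 \end{array}
\]
where \((\varphi_1,\varphi_2,\varphi_3,\varphi_4)=(4-h,\,6-3h,\,4-3h,\,1-h)\).
There are four bad triples with entries between \(0\) and \(6\), and their
minors are
\[
 \begin{aligned}
 (5,4,0)&\colon\ \varphi_4(\varphi_1^2-\varphi_2)=10-15h,&\qquad
 (6,5,0)&\colon\ \varphi_4=1-h,\\
 (6,4,0)&\colon\ {-\varphi_1\varphi_4}=-(4-5h),&
 (6,5,1)&\colon\ {-\varphi_3}=-(4-3h).
 \end{aligned}
\]
For \(6\ge a>b\ge4\), consider
\(\rho_{ab}=\sum_{n=0}^{10}(-1)^n\binom{10}{n}[t^a,t^b,t^n]\). A term with
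\(b-3\le n\le10\) either vanishes or gives a good triple after reordering. The
bad terms of \(\rho_{54}\), \(\rho_{64}\), \(\rho_{65}\) and \(z\rho_{54}\) are
therefore, in this order,
\[
 [t^5,t^4,1],\qquad[t^6,t^4,1],\qquad[t^6,t^5,1]-10[t^6,t^5,t],\qquad
 [t^6,t^5,t].
\]
So the three bad triples with \(c=0\) cancel in~\eqref{eq:P}. The coefficient
of the fourth is \(-(4-3h)+10(1-h)-(6-7h)=0\).
\end{proof}

\subsection{The projection as a geometric series}

\begin{prop}\label{prop:E}
With \(b_k\) as in Lemma~\ref{lem:P}, we have
\[
 \bE=\bF-N|_X,\qquad\text{where}\quad
 N=\sum_{k=1}^5b_k(1+z+\cdots+z^{k-1}).
\]
\end{prop}

\begin{proof}
The class \(N|_X\) is a \(D\)-linear combination of the \([A_i]\), so we only
have to show that \(y=\bF-N|_X\) lies in \(L\otimes D\). Since \(X\) is a
hyperplane section, \(j_*j^*\) is multiplication by \(1-[\cO_G(-1)]\). Hence
\begin{equation}\label{eq:pushforward}
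 (j_*y)(1)=\bigl(P-(z-1)N\bigr)\big|_G=(b_0+\cdots+b_5)|_G.
\end{equation}
The right-hand side belongs to the block of twist zero in
Theorem~\ref{thm:Fonarev}. For \(\lambda\in\Lambda\) and \(0\le k\le8\),
adjunction and semiorthogonality now give
\[
 \chi_X\bigl(\Sigma^\lambda\cU^\vee(k),y\bigr)
 =\chi_G\bigl(\Sigma^\lambda\cU^\vee(k+1),(j_*y)(1)\bigr)=0.\qedhere
\]
\end{proof}

\section{The Mukai square and the Pl\"ucker polarization}\label{sec:numbers}

\subsection{Reduction to the Borel--Weil--Bott theorem}

Define a \(D\)-linear map \(\pi\colon R\to D\) by
\(\pi(s_\lambda)=\dim\Sigma^\lambda\C^6\) if \(\lambda_3\ge0\), and
\(\pi(s_\lambda)=0\) otherwise. The Borel--Weil--Bott theorem on
\(Z\simeq\Gr(3,6)\) \cite[Corollary~4.1.9]{Wey03} gives
\begin{equation}\label{eq:Bott}
 \chi(Z,\Sigma^\lambda\cU^\vee)=\pi(s_\lambda)\qquad
 \text{whenever }\lambda_3\ge-1.
\end{equation}

\begin{lem}\label{lem:sums}
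The following sums are finite, and in \(D\) we have
\[
 v^2+\Theta_{\cE}(v)=-\sum_{m\ge1}\pi(z^{-m}P),\qquad
 (u,v)+\Theta_{\cE}(u)=-\sum_{m\ge2}\pi\bigl((6-e)z^{-m}P\bigr).
\]
\end{lem}

\begin{proof}
Each of \(v\) and \(u\) has the form \(x=\delta y\) with
\(y=[i_{U*}\cV(3)]\), where \(\cV\) is a bundle on \(Z\) and
\([\cV^\vee]=g|_Z\) for some \(g\in R\). For \(v\) we take \(\cV=\cO_Z\) and
\(g=1\). For \(u\) we take \(\cV=(U/\cU)(1)\) and \(g=(6-e)z^{-1}\).

Since \(\ch(y)\) starts in degree \(22\), formula~\eqref{eq:chF} gives
\(\chi_X(y,\bF)=0\). For a bundle \(A\) on \(X\), Serre duality on \(X\) and
then on \(Z\) gives
\[
 \chi_X(y,[A])=\chi\bigl(Z,A^\vee|_Z\otimes\cV(-6)\bigr)
 =-\chi\bigl(Z,A|_Z\otimes\cV^\vee\bigr).
\]
By Lemma~\ref{lem:theta} and Proposition~\ref{prop:E}, therefore,
\[
 (x,v)+\Theta_{\cE}(x)=\chi_X(y,N|_X)
 =-\sum_{k=0}^5\ \sum_{0\le n<k}\chi\bigl(Z,(gb_kz^n)|_Z\bigr).
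\]
By Pieri's rule, \(gb_kz^n\) involves only Schur functions \(s_\lambda\) with
\(\lambda_3\in\{n-1,n\}\). For \(n\ge0\), we may thus replace \(\chi(Z,-)\) by
\(\pi\), using~\eqref{eq:Bott}. For \(n<0\), we have \(\pi(gb_kz^n)=0\), so the
inner sum may then be extended to all \(n<k\). Substituting \(m=k-n\) turns the
right-hand side into \(-\sum_{m\ge1}\pi(gz^{-m}P)\), which gives both formulas.
\end{proof}

\subsection{A table of minors}

\begin{lem}\label{lem:table}
For each \(f\) in the following table, \(\pi(z^{-m}f)\) and \(\pi(ez^{-m}f)\)
vanish unless \(m\in\{4,5\}\). The remaining values are:
\[
 \begin{array}{c|cc|cc}
 f&\pi(z^{-4}f)&\pi(z^{-5}f)&\pi(ez^{-4}f)&\pi(ez^{-5}f)\\ \hline
 \kappa&1&0&2+h&0\\
 \rho_{54}&1&0&6&0\\
 \rho_{64}&6&0&36&-4\\
 \rho_{65}&15&-4&70&-24\\
 z\rho_{54}&0&1&0&6\\ \hline
 P&0&-2+3h&16-19h&-28+38h
 \end{array}
\]
\end{lem}

\begin{proof}
Put \(S=S_{\C^6}=(1-t^{-1})^{-6}\). For \(f=[f_1,f_2,f_3]\), we claim that
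\begin{equation}\label{eq:minors}
 \begin{aligned}
 \pi(z^{-m}f)&=\Delta_{m+2,m+1,m}(f_1S,f_2S,f_3S),\\
 \pi(ez^{-m}f)&=\Delta_{m+2,m+1,m-1}(f_1S,f_2S,f_3S).
 \end{aligned}
\end{equation}
The first formula follows from~\eqref{eq:JT}, because \(z^{-m}\) multiplies
each \(f_i\) by \(t^{-m}\). For the second, use
\(ef=[tf_1,f_2,f_3]+[f_1,tf_2,f_3]+[f_1,f_2,tf_3]\). Shifting one row of a
minor at a time gives the same sum as lowering one column index at a time, and
two of the three resulting minors have a repeated column.

For \(\kappa\), note that
\[
 t^{-4}\varphi S=(1-t^{-1})^{-2}+ht^{-1}(1-t^{-1})^{-3}
 =\sum_{n\ge0}\Bigl(n+1+\tbinom{n+1}{2}h\Bigr)t^{-n}.
\]
This is the image of \(S_{\cV}\) under \(\rk+c_1\) for the rank-two bundle
\(\cV=\cO_M\oplus\cO_M(1)\). By \eqref{eq:minors} and~\eqref{eq:JT}, the value
\(\pi(z^{-4}\kappa s_\lambda)\) is thus the image of \([\Sigma^\lambda\cV]\) in
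\(D\) if \(\lambda_3=0\), and is zero otherwise. Taking \(s_\lambda=z^{4-m}\)
and \(s_\lambda=ez^{4-m}\) proves the assertions about \(\kappa\).

For \(\rho_{ab}\), the third row in~\eqref{eq:minors} comes from
\((t-1)^{10}S=t^6(t-1)^4\), which has no term below \(t^6\). The first two rows
have no term above \(t^6\). A nonzero minor therefore requires
\(m+1\le6\le m+2\), that is, \(m\in\{4,5\}\). The four entries of the table are
then the minors \(\Delta_{6,5,4}\), \(\Delta_{7,6,5}\), \(\Delta_{6,5,3}\),
\(\Delta_{7,6,4}\) on the rows \(t^aS\), \(t^bS\), \((t-1)^{10}S\) of
\[
 \begin{array}{c|rrrrr}
 &t^7&t^6&t^5&t^4&t^3\\ \hline
 t^6S&0&1&6&21&56\\
 t^5S&0&0&1&6&21\\
 t^4S&0&0&0&1&6\\
 (t-1)^{10}S&-4&1&0&0&0
 \end{array}
\]
For \(\rho_{65}\), for instance, they are \(6\cdot6-21\), \(-4\cdot1\),
\(6\cdot21-56\) and \(-4\cdot6\).

The values for \(z\rho_{54}\) are those for \(\rho_{54}\) with \(m\) shifted by
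one. The last line of the table is the combination~\eqref{eq:P} of the other
lines.
\end{proof}

\begin{prop}\label{prop:numbers}
We have \(v^2=2\), \((u,v)=0\) and \(\Theta_{\cE}(u)=h\).
\end{prop}

\begin{proof}
Inserting the last line of the table into Lemma~\ref{lem:sums} gives
\[
 \begin{aligned}
 v^2+\Theta_{\cE}(v)&=2-3h,\\
 (u,v)+\Theta_{\cE}(u)&=6(2-3h)+(16-19h)+(-28+38h)=h.
 \end{aligned}
\]
Compare the components in \(\Z\) and in \(H^2(M,\Z)\).
\end{proof}

\begin{rem}
The formula for \(\bE\) can be tested against the machine output
in~\cite{Aka26}; this comparison is not used in the proof. The value
\(\Theta_{\cE}(v)=-3h\) found above agrees with it. For
\(x=[\delta(\cO_X(9))]\), Lemma~\ref{lem:theta},
formula~\eqref{eq:pushforward} and Serre duality on \(G\) show that
\((x,v)+\Theta_{\cE}(x)\) is the sum of the coefficients of the \(z^k\) in the
Schur expansion of \(P\). For \(\kappa,\rho_{54},\rho_{64},\rho_{65}\) these
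sums are \(12-18h\), \(90\), \(252\), \(90\). The total is \(-510+792h\), again
in agreement with~\cite{Aka26}.
\end{rem}

\section{The integral Hodge isometry}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put \(J=v^\perp\) and \(H=H^2(M,\Z)\). By Proposition~\ref{prop:numbers}, we
have \(v^2=2\), \(u\in J\) and \(\Theta_{\cE}(u)=h\). The classes \(v\) and
\(h\) are primitive, since their squares are squarefree. In a unimodular
lattice, a primitive nondegenerate sublattice and its orthogonal complement
have the same discriminant~\cite[Chapter~I.2]{BHPV04}. So \(J\), like \(H\), has
rank \(23\) and discriminant \(2\).

\emph{Step 1: The rational splitting.}
By Proposition~\ref{prop:vanishing}, \(T\) lies in \(J_\Q\), is orthogonal to
\(u\), and maps isometrically onto \(h^\perp_\Q\). As \(h\notin h^\perp_\Q\), we
have \(u\notin T\). Counting dimensions gives
\begin{equation}\label{eq:rational}
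 J_\Q=T\perp\Q u,\qquad H_\Q=h^\perp_\Q\perp\Q h.
\end{equation}
Since \(J\) is nondegenerate, the integer \(n=u^2\) is not zero.

\emph{Step 2: Integrality forces \(n=22\).}
Because \(h\) is primitive, there is \(\xi\in H^\vee\) with \(q_M(\xi,h)=1\).
Define \(x_0\in T\) and \(\eta\in J_\Q\) by
\[
 \xi=\frac h{22}+\Theta_{\cE}(x_0),\qquad \eta=\frac un+x_0.
\]
The identity \((\eta,x)=q_M(\xi,\Theta_{\cE}(x))\) holds for \(x=u\) and for
\(x\in T\), hence on all of \(J_\Q\). Since \(\Theta_{\cE}(J)\subset H\), it
follows that \(\eta\in J^\vee\). Both lattices have discriminant \(2\), so
\(2\eta\in J\) and \(2\xi\in H\). Therefore
\[
 \frac2n-\frac1{11}=(2\eta,\eta)-q_M(2\xi,\xi)\in\Z.
\]
This says that \(22/n\) is an integer congruent to \(1\) modulo \(11\). Among
the divisors \(\pm1,\pm2,\pm11,\pm22\) of \(22\), only \(1\) has this property.
Hence \(u^2=22=q_M(h)\).

\emph{Step 3: Surjectivity.}
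The classes \(u\) and \(h\) have type \((1,1)\). By~\eqref{eq:rational},
Step~2 and Proposition~\ref{prop:vanishing}, the map
\(\Theta_{\cE}\colon J_\Q\to H_\Q\) is a Hodge isometry. It embeds \(J\) in
\(H\) with some finite index \(d\), and comparing discriminants gives
\(2=2d^2\). Thus \(\Theta_{\cE}(J)=H\). Finally, this isometry takes \(u\) to
\(h\), so \(u\) is primitive of divisibility \(2\) in \(J\).
\end{proof}

\begin{rem}
Akazawa's comparison of \(L\) with the Mukai lattice of a twisted K3 surface in
discriminant \(24\) \cite[Theorem~1.2]{Aka26} depends on the computer
calculation of that paper only through Theorem~\ref{thm:main}. The proof above
therefore removes the calculation from that result too.
\end{rem}

\end{document}
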